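\documentclass[reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb, enumerate}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\tX}{\mathsf{X}}
\newcommand{\tD}{\mathsf{D}}
\newcommand{\tU}{\mathsf{U}}
\newcommand{\tO}{\mathsf{O}}
\newcommand{\tT}{\mathsf{T}}
\newcommand{\tSD}{\mathsf{SD}}
\newcommand{\tSU}{\mathsf{SU}}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator*{\mean}{mean}

\begin{document}

\title{Counting Circulant Graphs of Arbitrary Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

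\begin{abstract}
A circulant graph is specified by a subset of a cyclic group, but different subsets may give isomorphic graphs. Muzychuk's criterion says exactly when this happens. Even so, formulas for the number of isomorphism classes have been available only for special orders, such as square-free numbers and squares of primes. In this paper we give a formula for every order, covering directed, undirected, oriented and self-complementary circulants as well as circulant tournaments. For prime powers we sum the formula to explicit generating functions. We also settle several conjectures recorded by Liskovets.
\end{abstract}

\maketitle

\section{Introduction}

Let $Z_n$ denote the additive group of integers modulo $n$. A \emph{connection set} is a subset $S\subseteq Z_n\setminus\{0\}$, and $S^c$ denotes its complement in $Z_n\setminus\{0\}$. The \emph{circulant} $\Cay(S)$ is the digraph on $Z_n$ with arcs $(x,x+s)$ for $x\in Z_n$ and $s\in S$. Its \emph{order} is $n$ and its \emph{valency} is $|S|$. We call $\Cay(S)$
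\begin{enumerate}
\item \emph{undirected} if $-S=S$,
\item \emph{oriented} if $-S\cap S=\emptyset$,
\item a \emph{tournament} if $-S=S^c$,
\item \emph{self-complementary} if $\Cay(S)\cong\Cay(S^c)$.
\end{enumerate}
Following Liskovets \cite{Lis}, we consider six types $\tX$: all circulants ($\tD$), undirected ones ($\tU$), oriented ones ($\tO$), tournaments ($\tT$), self-complementary ones ($\tSD$), and undirected self-complementary ones ($\tSU$). Let $C_\tX(n)$ be the number of isomorphism classes of circulants of type $\tX$ and order $n$. For the first three types, let $c_\tX(n,t)$ be the sum of $t^{\text{valency}}$ over these classes. In the last three the valency is forced, and we put $c_\tX(n,t)=C_\tX(n)$.

The problem of finding these numbers goes back to Turner \cite{Turner}, who counted the undirected circulants of prime order in 1967. \'Ad\'am \cite{Adam} conjectured that $\Cay(S)\cong \Cay(S')$ only if $S'=uS$ for a unit $u$, which would reduce the problem to Burnside's lemma. The conjecture is false \cite{ET}. For digraphs it holds exactly when $n$ is square-free or twice a square-free number \cite{Muz97}. The correct criterion for all $n$ was found by Muzychuk \cite{Muz04} with the help of Schur rings; see Theorem \ref{thm:Muz}. In it the acting group varies with $S$, and the enumeration problem has remained open.

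Several special orders have been treated. Alspach and Mishna \cite{AM} count circulants for the orders at which \'Ad\'am's conjecture holds. Klin, Liskovets and P\"oschel \cite{KLP} give formulas for order $p^2$, and values for orders $2p^2$ are also available; see \cite{Lis, OEIS}. For an odd prime $p$, Liskovets and P\"oschel \cite{LP} break the count for order $p^\alpha$ into a Catalan number of orbit-counting problems. Gatt, Klin, Lauri and Liskovets \cite{GKLL} solve these problems by computer for the orders $27$ and $125$, and they name a uniform formula for order $p^3$ as a goal. Other values in \cite{OEIS} come from isomorphism testing by computer.

In this paper we solve the problem for all orders and all six types. Theorem \ref{thm:main} expresses $c_\tX(n,t)$ as an explicit signed sum of at most $n^3$ products. When $n$ is a prime power, the sum can be evaluated. For example, Theorem \ref{thm:odd} gives, for every odd prime $p$,
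\begin{equation}\label{eq:intro}
\sum_{\alpha\ge0}C_\tD(p^\alpha)z^\alpha=\Biggl(1-p+\frac{p}{p-1}\sum_{r\mid p-1}\frac{\varphi(r)}{\sum_{\beta\ge0}2^{(p^\beta-1)/r}(z/p)^\beta}\Biggr)^{-1}.
\end{equation}
That theorem also keeps track of valency and covers the orders $p^\alpha m$ with $p\nmid m\varphi(m)$. Powers of $2$ are treated in Section \ref{sec:even}. As applications, we prove Liskovets' conjecture on alternating sums and a conjecture on self-complementary circulants, and we show that his conjecture on oriented circulants is true for prime powers but false in general.

Our method has parallels with Misseldine's count of Schur rings over cyclic $p$-groups \cite{Mis}. He sorts Schur rings by their images in a cyclotomic field, arranges the subfields in layers, and obtains a Catalan recursion in which the layer rises by at most one at each step. We borrow this language for walks among automorphisms of cyclotomic fields and their fixed fields, and we attach signed weights to the steps. Muzychuk's criterion is the only deep result that we use. Inclusion--exclusion over classes of connection sets already appears in \cite{KLP, LP}. The new points are that it can be replaced by a product of weights, one for each step, and that the resulting sums can be evaluated.

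\section{Units and Cyclotomic Fields}\label{sec:fields}

Let $\K_d$ be the $d$th cyclotomic field. We identify its Galois group with $\G_d=(\Z/d\Z)^*$. For $u\in\G_d$, let $o(u)$ be the order of $u$ and let $o^+(u)$ be its order in $\G_d/\langle-1\rangle$. Put
\[i(u)=[\G_d:\langle u\rangle],\qquad i^+(u)=[\G_d:\langle u,-1\rangle].\]
These are the degrees of the fixed field of $u$ and of the maximal real subfield of that field. We say that $u$ is \emph{real} if its fixed field is real, that is, if $-1\in\langle u\rangle$.

For a prime $p$, the automorphisms of the fields $\K_{p^\ell}$ form a rooted tree $\T_p$. Its vertices of \emph{level} $\ell\ge0$ are the pairs $s=(\ell,u)$ with $u\in\G_{p^\ell}$. The root is $\star=(0,1)$, and the \emph{parent} $\bar s$ of $s\ne\star$ is obtained by reducing $u$ modulo $p^{\ell-1}$. We write $s'\preceq s$ if $s'$ is $s$ or an ancestor of $s$. Let $e(s)$ be the number of children of $\bar s$. Thus $e(s)=p-1$ at level $1$ and $e(s)=p$ at higher levels.

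As in \cite{Mis}, odd primes and the prime $2$ need separate descriptions. Suppose first that $p$ is odd. Then $\G_{p^\ell}\cong\G_p\times\Z/p^{\ell-1}\Z$ for $\ell\ge1$, compatibly with reduction. If a vertex $s$ of level $\ell$ corresponds to $(v,x)$, put $v(s)=v$ and let $p^{k(s)}$ be the index of $\langle x\rangle$ in $\Z/p^{\ell-1}\Z$. We call $s$ a \emph{top vertex} if $x=0$. For $\ell\ge2$ this says that the fixed field is not contained in $\K_{p^{\ell-1}}$.

\begin{Lem}\label{lem:oddtree}
Let $p$ be odd. For $v\in\G_p$ and $\ell\ge1$ there is exactly one top vertex $s_{v,\ell}$ of level $\ell$ with $v(s_{v,\ell})=v$, and $k(s_{v,\ell})=\ell-1$. One of its children is $s_{v,\ell+1}$. The other $p-1$ children, and all their descendants, have the same values of $v$ and $k$ as $s_{v,\ell}$.
\end{Lem}
\begin{proof}
The nonzero residues modulo $p^\ell$ that reduce to $0$ modulo $p^{\ell-1}$ have $p$-adic valuation $\ell-1$. Lifting a nonzero residue does not change its valuation.
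\end{proof}

\begin{Lem}\label{lem:eventree}
Let $p=2$ and $\ell\ge2$.
\begin{enumerate}[(a)]
\item The vertex $(\ell,1)$ has $i=2^{\ell-1}$ and the vertex $(\ell,-1)$ has $i=2^{\ell-2}$. Both have $i^+=2^{\ell-2}$.
\item The children of $(\ell,\pm1)$ are $(\ell+1,\pm1)$ and $(\ell+1,\pm(1+2^\ell))$. The second child and all its descendants have $i=2^{\ell-1}$ and $i^+=2^{\ell-2}$.
\end{enumerate}
\end{Lem}
\begin{proof}
Part (a) is clear. An element of $\G_{2^h}$, $h\ge2$, is uniquely $\pm5^x$ with $x\in\Z/2^{h-2}\Z$. If $x\neq0$ has valuation $k$, then $o=o^+=2^{h-2-k}$, so $i=2^{k+1}$ and $i^+=2^k$. The second child in (b) and its descendants have $k=\ell-2$.
\end{proof}

\section{Circulant Graphs}\label{sec:circ}

Let $n=\prod_p p^{\alpha_p}$. For $d\mid n$, the \emph{layer} $L_d$ is the set of elements of order $d$ in $Z_n$. The group $\G_d$ acts regularly on $L_d$ by multiplication.

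\begin{Def}
A \emph{profile} of $n$ is a family $\lambda=(\lambda_{p,a})$ of positive integers, indexed by the primes $p\mid n$ and $1\le a\le\alpha_p$, such that
\[\lambda_{p,a}\le\lambda_{p,a-1}+1,\qquad\text{where }\lambda_{p,0}=0.\]
Profiles are ordered coordinatewise. For a divisor $d=\prod p^{a_p}$ of $n$, put $d_\lambda=\prod p^{\lambda_{p,a_p}}$. The \emph{$\lambda$-cells} in $L_d$ are the orbits of the kernel of $\G_d\to\G_{d_\lambda}$. A connection set is \emph{$\lambda$-closed} if it is a union of $\lambda$-cells.
\end{Def}

Note that $d_\lambda$ divides $d$ and has the same prime divisors. The group $\G_{d_\lambda}$ acts regularly on the $\lambda$-cells in $L_d$, and each of them has $d/d_\lambda$ elements.

\begin{Lem}\label{lem:least}
For every connection set $S$ there is a profile $\lambda(S)$ such that $S$ is $\lambda$-closed if and only if $\lambda\ge\lambda(S)$. Moreover $\lambda(S^c)=\lambda(S)$.
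\end{Lem}
\begin{proof}
The kernel of $\G_d\to\G_{d_\lambda}$ is the direct product of the kernels of the maps $\G_{p^{a_p}}\to\G_{p^{\lambda_{p,a_p}}}$. Hence $S$ is $\lambda$-closed if and only if each $\lambda_{p,a}$ is at least a threshold that depends only on $S$, $p$ and $a$. The profile $\lambda_{p,a}=a$ meets these thresholds, and the coordinatewise minimum of two profiles is a profile. So there is a least profile that meets them. Finally, $S$ and $S^c$ are closed for the same profiles.
\end{proof}

\begin{Def}
Let $M(\lambda)$ be the group of families $u=(u_{p,a})$ with $u_{p,a}\in\G_{p^{\lambda_{p,a}}}$ and
\[u_{p,a}\equiv u_{p,a-1}\pmod{p^{\lambda_{p,a}-1}}\qquad(2\le a\le\alpha_p).\]
For $d=\prod p^{a_p}$, let $u_d\in\G_{d_\lambda}$ be the element with components $u_{p,a_p}$ for $p\mid d$. The group $M(\lambda)$ acts on the $\lambda$-closed sets, with $u$ acting as $u_d$ on the cells in $L_d$.
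\end{Def}

If $\mu\le\lambda$, then reduction gives a homomorphism $M(\lambda)\to M(\mu)$, written $u\mapsto u|_\mu$, and $uS=(u|_\mu)S$ for every $\mu$-closed $S$. Therefore $\lambda(uS)\le\lambda(S)$. Applying this to $u^{-1}$ shows that $\lambda(uS)=\lambda(S)$.

\begin{Thm}[Muzychuk \cite{Muz04}]\label{thm:Muz}
Let $S$ and $S'$ be connection sets in $Z_n$. Then $\Cay(S)\cong\Cay(S')$ if and only if $\lambda(S)=\lambda(S')$ and $S'=uS$ for some $u\in M(\lambda(S))$.
\end{Thm}

In \cite{Muz04}, and in the summary \cite[Section 2]{KS}, the theorem says that two circulants are isomorphic if and only if their connection sets have the same \emph{key} and are related by a \emph{genuine generalized multiplier} of that key. We check that this is the statement above. All the notions involved are direct products over the primes, so let $n=p^\alpha$.

A key is a nondecreasing sequence $(k_1,\dots,k_\alpha)$ with $0\le k_a<a$. Thus $\lambda_a=a-k_a$ matches keys with profiles. The class of the key partition containing an element $x$ of order $p^a$ is $x+p^{\alpha-k_a}Z_n$, which is the $\lambda$-cell of $x$. The key of $S$ belongs to the coarsest key partition for which $S$ is a union of classes, so it corresponds to $\lambda(S)$.

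The genuine generalized multipliers are the tuples $(m_1,\dots,m_\alpha)$ of integers prime to $p$ with $0<m_a<p^{a-k_a}$ and $m_{a+1}\equiv m_a\pmod{p^{a-k_{a+1}}}$. These are the elements of $M(\lambda)$. Such a tuple permutes $Z_n$ by sending the base-$p$ expansion $\sum x_hp^h$ to $\sum m_{\alpha-h}x_hp^h$. Since the key is nondecreasing, $m_b\equiv m_a\pmod{p^{b-k_a}}$ for $k_a<b\le a$. So an element $x$ of order $p^a$ is sent into $m_ax+p^{\alpha-k_a}Z_n$. The permutation therefore acts on the cells in $L_{p^a}$ as $m_a$ does.

\section{A Correspondence Between Multipliers and Walks}\label{sec:walks}

Let $\W(n)$ be the set of all pairs $(\lambda,u)$, where $\lambda$ is a profile of $n$ and $u\in M(\lambda)$. Then $\W(n)=\prod_p\W(p^{\alpha_p})$. We now interpret the factors in terms of the trees $\T_p$. We write $[P]$ for $1$ or $0$ according as $P$ is true or false.

\begin{Def}\label{def:walk}
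A \emph{walk} of length $\alpha$ in $\T_p$ is a sequence $(s_1,\dots,s_\alpha)$ of non-root vertices with $\bar s_a\preceq s_{a-1}$ for all $a$, where $s_0=\star$. Its \emph{weight} is $\prod_{a=1}^\alpha\kappa(s_{a-1},s_a)$, where for $s'\ne\star$
\begin{equation}\label{eq:kappa}
\kappa(s,s')=\frac{[\,\overline{s'}\preceq s\,]}{e(s')}-[\,s'\preceq s\,].
\end{equation}
\end{Def}

\begin{Prop}\label{prop:bijection}
Setting $s_a=(\lambda_{p,a},u_{p,a})$ defines a bijection from $\W(p^\alpha)$ to the walks of length $\alpha$ in $\T_p$. Furthermore, $|\W(n)|\le n^3$.
\end{Prop}
\begin{proof}
The condition $\bar s_a\preceq s_{a-1}$ says that $\lambda_{p,a}-1\le\lambda_{p,a-1}$ and that $u_{p,a}\equiv u_{p,a-1}$ modulo $p^{\lambda_{p,a}-1}$. The number of profiles of $p^\alpha$ is the $\alpha$th Catalan number, which is at most $4^\alpha\le p^{2\alpha}$. For each of them, $|M(\lambda)|=\prod_a e(s_a)\le p^\alpha$.
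\end{proof}

For $(\lambda,u)\in\W(n)$, let $w(\lambda,u)$ be the product of the weights of the corresponding walks, one for each prime. Explicitly, $w(\lambda,u)$ is $1/|M(\lambda)|$ times a factor $1-e(s_a)$ for every step with $s_a\preceq s_{a-1}$. The weights are chosen to make the following sum telescope.

\begin{Lem}\label{lem:telescope}
Let $j\ge1$ and let $s$ be a vertex of level $\ell\ge j-1$. For $h\le \ell$, let $s^{(h)}\preceq s$ be the vertex of level $h$. Let $g$ be a rational-valued function on the vertices of level at least $j$ that is constant on each subtree rooted at level $j$. Then the sum of $\kappa(s,s')g(s')$ over all $s'$ of level at least $j$ is the mean of $g$ over the children of $s^{(j-1)}$.
\end{Lem}
\begin{proof}
For $j\le h\le\ell+1$, let $g_h$ be the mean of $g$ over the children of $s^{(h-1)}$. If $j\le h\le\ell$, the vertices of level $h$ contribute $g_h-g(s^{(h)})=g_h-g_{h+1}$. Those of level $\ell+1$ contribute $g_{\ell+1}$, and the higher levels contribute nothing. The total is $g_j$.
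\end{proof}

\begin{Prop}\label{prop:reproduce}
For every profile $\mu$ of $n$ and every function $g:M(\mu)\to\Q$,
\begin{equation}\label{eq:reproduce}
\sum_{\lambda\ge\mu}\ \sum_{u\in M(\lambda)}w(\lambda,u)\,g(u|_\mu)=\frac1{|M(\mu)|}\sum_{v\in M(\mu)}g(v).
\end{equation}
\end{Prop}
\begin{proof}
The index sets and the weights are products over the primes. So we may sum over one prime at a time and assume that $n=p^\alpha$. We drop the index $p$ and induct on $\alpha$, the case $\alpha=0$ being trivial. Extend $g$ by zero to $\prod_a\G_{p^{\mu_a}}$.

Fix the first $\alpha-1$ vertices of the walk. The level of $s_{\alpha-1}$ is at least $\mu_{\alpha-1}\ge\mu_\alpha-1$, so Lemma \ref{lem:telescope} applies to the sum over $s_\alpha$, with $j=\mu_\alpha$. It replaces $g$ by the function $g'$ whose value at $(v_1,\dots,v_{\alpha-1})$ is the mean of $g$ over all extensions of this tuple to an element of $M(\mu)$. By induction, the left side of \eqref{eq:reproduce} is the mean of $g'$ over $M(\mu_1,\dots,\mu_{\alpha-1})$. All tuples in this group have equally many extensions, so this is the mean of $g$ over $M(\mu)$.
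\end{proof}

We obtain a substitute for Burnside's lemma.

\begin{Thm}\label{thm:burnside}
Let $F$ be a function from connection sets to $\Q[t]$ such that $F(S)$ depends only on the isomorphism class of $\Cay(S)$. Then the sum of $F$ over the isomorphism classes of circulants of order $n$ is
\begin{equation}\label{eq:burnside}
\sum_{(\lambda,u)\in\W(n)}w(\lambda,u)\sum_{\substack{S\ \lambda\text{-closed}\\ uS=S}}F(S).
\end{equation}
If $uS=S$ is replaced by $uS=S^c$, we obtain the sum of $F$ over the self-complementary classes.
\end{Thm}
\begin{proof}
Fix $S$, put $\mu=\lambda(S)$, and let $S'$ be $S$ or $S^c$, according to the case. By Lemma \ref{lem:least}, the coefficient of $F(S)$ is
\[\sum_{\lambda\ge\mu}\sum_{u\in M(\lambda)}w(\lambda,u)\,[\,(u|_\mu)S=S'\,].\]
By Proposition \ref{prop:reproduce}, this is the proportion of $v\in M(\mu)$ with $vS=S'$. By Theorem \ref{thm:Muz}, the $M(\mu)$-orbit of $S$ consists of all connection sets giving a circulant isomorphic to $\Cay(S)$. Let $N$ be its size. The proportion is $1/N$ if $\Cay(S')\cong\Cay(S)$, and it is $0$ otherwise. So each relevant class is counted exactly once.
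\end{proof}

\section{Counting Circulants over Cyclic Groups}\label{sec:general}

Let $d>1$ and let $x$ be a unit modulo a divisor of $d$. Writing $i=i(x)$ and $i^+=i^+(x)$, we define polynomials $f_\tX(d,x)$ in $t$ by Table \ref{tab:factors}.

\begin{table}[hbtp]
\caption{The factors $f_\tX(d,x)$}\label{tab:factors}
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|l|}\hline
$\tX$ & $f_\tX(d,x)$\\\hline
$\tD$ & $(1+t^{\varphi(d)/i})^{i}$\\
$\tU$ & $(1+t^{\varphi(d)/i^+})^{i^+}$\\
$\tO$ & $1$ if $x$ is real, otherwise $(1+2t^{\varphi(d)/i})^{i/2}$\\
$\tT$ & $0$ if $x$ is real, otherwise $2^{i/2}$\\
$\tSD$ & $2^{i}$ if $o(x)$ is even, otherwise $0$\\
$\tSU$ & $2^{i^+}$ if $o^+(x)$ is even, otherwise $0$\\\hline
\end{tabular}
\end{center}
\end{table}

\begin{Thm}\label{thm:main}
For every $n\ge1$ and each of the six types $\tX$,
\begin{equation}\label{eq:main}
c_\tX(n,t)=\sum_{(\lambda,u)\in\W(n)}w(\lambda,u)\prod_{d\mid n,\ d>1}f_\tX(d,u_d).
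\end{equation}
In particular, $c_\tX(n,t)$ can be computed in time polynomial in $n$.
\end{Thm}
\begin{proof}
We apply Theorem \ref{thm:burnside}. For $\tD$, $\tU$ and $\tO$, let $F(S)$ be $t^{|S|}$ if $S$ has the given type and $0$ otherwise. For $\tT$, let $F$ be the indicator of tournaments. For $\tSD$ and $\tSU$ we use the second form of the theorem, with $F=1$ and with $F$ the indicator of $-S=S$, respectively. In each case the inner sum in \eqref{eq:burnside} is a product over the layers.

Identify the $\lambda$-cells in $L_d$ with the elements of $\G_{d_\lambda}$, so that $u$ and negation act as multiplication by $u_d$ and by $-1$. A $u$-invariant set of cells is a union of cosets of $\langle u_d\rangle$. There are $i$ cosets, each covering $\varphi(d)/i$ elements of $L_d$. This gives $f_\tD$. The cosets of $\langle u_d,-1\rangle$ give $f_\tU$ in the same way.

If $u_d$ is real, every coset of $\langle u_d\rangle$ is its own negative. Then an oriented set avoids $L_d$, and there is no tournament. Otherwise the cosets form $i/2$ opposite pairs. An oriented set contains at most one coset from each pair, and a tournament contains exactly one. This gives $f_\tO$ and $f_\tT$.

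The condition $uS=S^c$ says that membership in $S$ alternates along each of the $i$ cycles of $u_d$. A cycle allows two choices if its length $o(u_d)$ is even, and none otherwise. This gives $f_\tSD$, and the same argument in $\G_{d_\lambda}/\langle-1\rangle$ gives $f_\tSU$. The last assertion follows from Proposition \ref{prop:bijection}.
\end{proof}

For square-free $n$ there is only one profile, and \eqref{eq:main} is the familiar average over $\G_n$. To see the signs at work, we compute $C_\tU(24)$. A walk of length $3$ in $\T_2$ with nonzero weight begins $(1,1),(2,\varepsilon)$ with $\varepsilon=\pm1$. It ends at one of the two children of $(2,\varepsilon)$ or at $(2,-\varepsilon)$, with weight $1/4$ each, or at $(2,\varepsilon)$, with weight $-1/4$. Replacing $u$ by $-u$ changes neither $w$ nor $i^+$, so we may take $u_{3,1}=1$ and omit the average over $\G_3$. The layers $L_2$, $L_3$, $L_6$ contribute $2^3$. The layers $L_{2^a}$ and $L_{3\cdot2^a}$ together contribute $8$ or $4$ if $s_a$ is $(2,1)$ or $(2,-1)$, and $64$, $8$, $8$ or $16$ if $s_a$ is $(3,1)$, $(3,3)$, $(3,5)$ or $(3,7)$. Hence
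\[C_\tU(24)=2^3\cdot\tfrac14\bigl(8(64+8)+4(8+16)-(8-4)^2\bigr)=1312.\]
Similar calculations give $C_\tD(24)=1062592$, $C_\tU(36)=46784$, $C_\tU(45)=351424$, $C_\tU(48)=2122944$ and $C_\tT(63)=59654816$. All six values agree with \cite{OEIS}.

The next statement is Conjecture 6.1 of \cite{Lis}, where it is established for square-free and prime-squared orders.

\begin{Cor}
If $n$ is odd, then $c_\tD(n,-1)=C_\tSD(n)$ and $c_\tU(n,\sqrt{-1})=C_\tSU(n)$.
\end{Cor}
\begin{proof}
Let $d>1$ divide $n$. Then $d/d_\lambda$ is odd and $-1\neq1$ in $\G_{d_\lambda}$. We have
\[\varphi(d)/i(u_d)=o(u_d)\,d/d_\lambda,\qquad \varphi(d)/i^+(u_d)=2\,o^+(u_d)\,d/d_\lambda.\]
So $f_\tD(d,u_d)$ becomes $f_\tSD(d,u_d)$ at $t=-1$, and $f_\tU(d,u_d)$ becomes $f_\tSU(d,u_d)$ at $t=\sqrt{-1}$. Now use \eqref{eq:main}.
\end{proof}

A self-complementary circulant is \emph{mixed} if it is neither undirected nor a tournament. The following conjecture is recorded in \cite[7.2]{Lis}. It needs only the description in Section \ref{sec:circ}.

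\begin{Prop}
A mixed self-complementary circulant of order $n$ exists if and only if $n$ is odd and composite and has a prime divisor congruent to $1$ modulo $4$.
\end{Prop}
\begin{proof}
Suppose that $\Cay(S)$ is self-complementary. Then $n=2|S|+1$ is odd. By Theorem \ref{thm:Muz}, some $u\in M(\lambda(S))$ interchanges $S$ and $S^c$. Replacing $u$ by an odd power, we may assume that its order is a power of $2$. No $u_{p,a}$ equals $1$, since $u$ must move the cells in $L_{p^a}$. If all prime divisors of $n$ are $3$ modulo $4$, it follows that every $u_{p,a}$ is $-1$, so $\Cay(S)$ is a tournament. If $n$ is prime, then $-1$ is a power of $u$, so $-S$ is $S$ or $S^c$; this case is due to Chia and Lim \cite{CL}.

Conversely, let $n=pm$ with $p\equiv1\pmod 4$ prime and $m>1$ odd. Let $S$ consist of $p,2p,\dots,p(m-1)/2$ and all elements that reduce to a nonzero square modulo $p$. Then $\Cay(S)$ is the lexicographic product of a Paley graph and a circulant tournament. Both factors are self-complementary, so the product is as well, and it is mixed.
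\end{proof}

Liskovets \cite[Section 6]{Lis} also conjectured that, for odd $n$, the number $c_\tO(n,-1)$ is $0$ if $n$ has a prime divisor congruent to $3$ modulo $4$ and is $1$ otherwise. This fails for $n=21$. At $t=-1$, the product in \eqref{eq:main} equals $1$ for the six elements of $\G_{21}$ whose components in $\G_3$ and $\G_7$ have orders of equal parity. It equals $-27$ for $\pm8$, and $-3$ for the remaining four elements. Thus $c_\tO(21,-1)=-5$. The identity is asserted in \cite{Lis} for odd square-free orders, but the enumerator used there is incorrect at this order: it gives $C_\tO(21)=4938$, whereas \eqref{eq:main} gives $5005$, as does \cite[A283189]{OEIS}. We will see in Corollary \ref{cor:oriented} that the conjecture holds for prime powers.

\section{Counting Circulants over Cyclic $p$-Groups}\label{sec:odd}

We now sum over walks of all lengths in one tree $\T_p$. To keep track of valency, we use the ring $R$ of series $\sum_{\beta\ge0}g_\beta(t)z^\beta$, where each $g_\beta$ is a finite $\Q$-linear combination of nonnegative rational powers of $t$, with the multiplication rule
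\[z\,g(t)=g(t^p)\,z.\]
Series with constant term $1$ are invertible in $R$. Setting $t=1$ maps $R$ homomorphically onto the ordinary ring $\Q[[z]]$.

The first lemma holds for all primes. It expresses a sum over walks as a branched continued fraction, in the spirit of Flajolet \cite{Fla}.

\begin{Lem}\label{lem:fraction}
Assign to each vertex $s$ of $\T_p$ an element $y(s)=g_s(t)z$ of $R$, with $y(\star)=0$. There is a unique family of series $\rho(s)$ with constant term $1$ such that
\begin{equation}\label{eq:fraction}
\rho(s)^{-1}=1+y(s)-\mean_{\bar c=s}\,y(c)\rho(c),
\end{equation}
where the mean is over the children $c$ of $s$. It has the following properties.
\begin{enumerate}[(a)]
\item If $y$ is constant on the subtree rooted at $s$, then $\rho(s)=1$.
\item The sum of $y(s_1)\cdots y(s_\alpha)$ over all walks of all lengths $\alpha\ge0$, each taken with its weight, is $\rho(\star)$.
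\end{enumerate}
\end{Lem}
\begin{proof}
On any subtree, \eqref{eq:fraction} determines the coefficients of $z^\beta$ from those of lower powers of $z$. This gives existence and uniqueness. It also gives (a), since $\rho=1$ is then a solution on the subtree.

For any vertex $s$, let $H(s)$ be the sum of
\[\kappa(s,s_1)\kappa(s_1,s_2)\cdots\kappa(s_{\alpha-1},s_\alpha)\,y(s_1)\cdots y(s_\alpha)\]
over all finite sequences of non-root vertices, including the empty one. Only finitely many nonzero terms have a given degree in $z$. The sum in (b) is $H(\star)$, and
\[H(s)=1+\sum_{s'\ne\star}\kappa(s,s')y(s')H(s').\]
For $s\neq\star$, \eqref{eq:kappa} gives $\kappa(s,s')-\kappa(\bar s,s')=[\,\overline{s'}=s\,]/e(s')-[\,s'=s\,]$. Therefore
\[H(s)-H(\bar s)=\mean_{\bar c=s}\,y(c)H(c)-y(s)H(s).\]
This also holds for $s=\star$ if we put $H(\bar\star)=1$. Multiplying on the right by $H(s)^{-1}$, we find that the series $H(s)H(\bar s)^{-1}$ satisfy \eqref{eq:fraction}. By uniqueness, $H(\star)=\rho(\star)$.
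\end{proof}

The second lemma is a form of Euler's continued fraction.

\begin{Lem}\label{lem:euler}
Let $Y_1,Y_2,\ldots\in R$ have constant term $0$, and let $\rho_1,\rho_2,\dots$ have constant term $1$ and satisfy $\rho_\ell^{-1}=1+Y_\ell-Y_{\ell+1}\rho_{\ell+1}$. Then $Y_1\rho_1=1-A^{-1}$, where $A=1+Y_1+Y_1Y_2+Y_1Y_2Y_3+\cdots$.
\end{Lem}
\begin{proof}
Put $A_\ell=1+Y_\ell+Y_\ell Y_{\ell+1}+\cdots$, so that $A_\ell=1+Y_\ell A_{\ell+1}$. The series $\rho'_\ell=A_{\ell+1}A_\ell^{-1}$ satisfy $Y_\ell\rho'_\ell=1-A_\ell^{-1}$. Hence
\[1+Y_\ell-Y_{\ell+1}\rho'_{\ell+1}=Y_\ell+A_{\ell+1}^{-1}=A_\ell A_{\ell+1}^{-1}=(\rho'_\ell)^{-1}.\]
The recurrence has only one solution, so $\rho_\ell=\rho'_\ell$.
\end{proof}

\begin{Thm}\label{thm:odd}
Let $p$ be an odd prime, let $m\ge1$ satisfy $p\nmid m\varphi(m)$, and fix a type $\tX$. For $\omega=(\lambda,u)\in\W(m)$ and $v\in\G_p$, put
\begin{gather*}
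\Phi_\omega=\prod_{d\mid m,\ d>1}f_\tX(d,u_d),\qquad \theta_{\omega,v}=\prod_{d\mid m}f_\tX\bigl(pd,(v,u_d)\bigr),\\
A_{\omega,v}=1+\sum_{\beta\ge1}\theta_{\omega,v}^{(p^\beta-1)/(p-1)}\,(z/p)^\beta,
\end{gather*}
where $(v,u_d)\in\G_p\times\G_{d_\lambda}=\G_{pd_\lambda}$. Then, in $R$,
\begin{equation}\label{eq:odd}
\sum_{\alpha\ge0}c_\tX(p^\alpha m,t)z^\alpha=\sum_{\omega\in\W(m)}w(\omega)\,\Phi_\omega\Biggl(1-p+\frac p{p-1}\sum_{v\in\G_p}A_{\omega,v}^{-1}\Biggr)^{-1}.
\end{equation}
\end{Thm}
\begin{proof}
In \eqref{eq:main} for $n=p^\alpha m$, fix the component $\omega\in\W(m)$, and abbreviate $\theta_{\omega,v}$ to $\theta_v$. The layers $L_d$ with $d\mid m$ contribute $\Phi_\omega$. Let $s$ be the $a$th vertex of the walk in $\T_p$, let $\ell$ be its level, and put $v=v(s)$ and $k=k(s)$.

For $d\mid m$, the group $\G_{p^\ell d_\lambda}$ is the direct product of a cyclic $p$-group and $\G_p\times\G_{d_\lambda}$. The second factor contains $-1$ and has order prime to $p$. It follows that $i$ and $i^+$ are $p^k$ times as large for $(s,u_d)$ as for $(v,u_d)$. The two elements are both real or both not, and their values of $o$ have the same parity, as do their values of $o^+$. Since $\varphi(p^ad)=p^{a-1}\varphi(pd)$, the layers $L_{p^ad}$ with $d\mid m$ together contribute $\theta_v(t^{p^{a-1-k}})^{p^k}$. So if we put
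\[y(s)=\theta_{v(s)}\bigl(t^{p^{-k(s)}}\bigr)^{p^{k(s)}}z,\]
then $y(s_1)\cdots y(s_\alpha)$ is the product of all these contributions times $z^\alpha$. By Lemma \ref{lem:fraction}(b), the terms belonging to $\omega$ sum to $w(\omega)\Phi_\omega\rho(\star)$.

Fix $v$, and put $\rho_\ell=\rho(s_{v,\ell})$ and $Y_\ell=y(s_{v,\ell})/p$. By Lemmas \ref{lem:oddtree} and \ref{lem:fraction}(a), the $p-1$ children of $s_{v,\ell}$ that are not top vertices have $y=pY_\ell$ and $\rho=1$. Thus \eqref{eq:fraction} reads
\[\rho_\ell^{-1}=1+pY_\ell-(p-1)Y_\ell-Y_{\ell+1}\rho_{\ell+1}=1+Y_\ell-Y_{\ell+1}\rho_{\ell+1}.\]
Since $k(s_{v,\ell})=\ell-1$, we have $Y_1\cdots Y_\beta=\theta_v^{1+p+\dots+p^{\beta-1}}(z/p)^\beta$. Lemma \ref{lem:euler} now gives $y(s_{v,1})\rho_1=p(1-A_{\omega,v}^{-1})$. Substituting this into \eqref{eq:fraction} at the root, we get
\[\rho(\star)^{-1}=1-\frac p{p-1}\sum_{v\in\G_p}\bigl(1-A_{\omega,v}^{-1}\bigr).\qedhere\]
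\end{proof}

When $m=1$, the outer sum in \eqref{eq:odd} has one term, and $\theta_v=f_\tX(p,v)$ depends only on the order $r$ of $v$. We denote it by $\theta_r$. For instance, $\theta_r=(1+t^r)^{(p-1)/r}$ for type $\tD$, which gives \eqref{eq:intro}. For type $\tU$, the same expression holds with $r$ replaced by $\operatorname{lcm}(r,2)$.

\begin{Cor}\label{cor:recursion}
Let $p$ be an odd prime. For $r\mid p-1$ and $\beta\ge1$, put $a_{r,\beta}=\theta_r^{(p^\beta-1)/(p-1)}$ and define
\[I_{r,\beta}(t)=a_{r,\beta}(t)-\sum_{j=1}^{\beta-1}I_{r,j}(t)\,a_{r,\beta-j}(t^{p^j}),\qquad J_\beta(t)=\frac1{\varphi(p^\beta)}\sum_{r\mid p-1}\varphi(r)I_{r,\beta}(t).\]
Then $c_\tX(1,t)=1$ and, for $\alpha\ge1$,
\[c_\tX(p^\alpha,t)=\sum_{\beta=1}^\alpha J_\beta(t)\,c_\tX(p^{\alpha-\beta},t^{p^\beta}).\]
\end{Cor}
\begin{proof}
Let $v$ have order $r$. Comparing coefficients in $(1-A_v^{-1})A_v=A_v-1$ shows that $1-A_v^{-1}=\sum_\beta I_{r,\beta}(z/p)^\beta$. So the series \eqref{eq:odd} is the inverse of $1-\sum_\beta J_\beta z^\beta$.
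\end{proof}

The case $\alpha=2$ is the formula of \cite{KLP}, and the case $\alpha=3$ is the formula sought in \cite{GKLL}. At $t=1$ the latter reads $C_\tX(p^3)=J_3+2J_1J_2+J_1^3$, where
\[I_{r,1}=a_{r,1},\qquad I_{r,2}=a_{r,2}-a_{r,1}^2,\qquad I_{r,3}=a_{r,3}-2a_{r,1}a_{r,2}+a_{r,1}^3.\]
Table \ref{tab:three} lists some values for $p=3$. Its first three rows agree with \cite{GKLL, OEIS}.

\begin{table}[hbtp]
\caption{Number of Circulants of Order $3^\alpha$}\label{tab:three}
\begin{center}
\begin{tabular}{|c|r|r|r|}\hline
$n$ & $C_\tD(n)$ & $C_\tU(n)$ & $C_\tT(n)$\\\hline
3 & 3 & 2 & 1\\
9 & 51 & 8 & 3\\
27 & 3,728,891 & 928 & 457\\
81 & 22,387,515,178,069,062,177,923 & 40,722,655,360 & 20,361,326,747\\\hline
\end{tabular}
\end{center}
\end{table}

\begin{Cor}\label{cor:oriented}
For $\alpha\ge1$, the number $c_\tO(p^\alpha,-1)$ is $1$ if $p\equiv1\pmod4$ and is $0$ if $p\equiv3\pmod4$.
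\end{Cor}
\begin{proof}
Only integer powers of $t$ occur in \eqref{eq:odd}, and $(-1)^p=-1$, so we may set $t=-1$ there. Then $\theta_v=1$ if $v$ has even order, and $\theta_v=(-1)^{(p-1)/2}$ otherwise. Since $(p^\beta-1)/(p-1)\equiv\beta\pmod 2$, we get $A_v^{-1}=1-\theta_vz/p$. So the generating function is $1/(1-\bar\theta z)$, where $\bar\theta$ is the mean of the $\theta_v$. If $p\equiv1\pmod 4$, then $\bar\theta=1$. Otherwise exactly half of the elements of $\G_p$ have odd order, and $\bar\theta=0$.
\end{proof}

\section{Counting Circulants over Cyclic $2$-Groups}\label{sec:even}

For $p=2$, Lemma \ref{lem:eventree} leaves two infinite paths to consider, formed by the vertices $(\ell,1)$ and $(\ell,-1)$. They behave alike for undirected circulants, but not for directed ones. In this section we set $t=1$. Put $b_\ell=2^{2^{\ell-1}}$ and
\[B=\sum_{\beta\ge1}b_1\cdots b_\beta\,(z/2)^\beta=\sum_{\beta\ge1}2^{2^\beta-\beta-1}z^\beta=z+2z^2+16z^3+2048z^4+\cdots.\]

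By Theorem \ref{thm:main} and Lemma \ref{lem:fraction}, the generating function of $C_\tU(2^\alpha)$ is $\rho(\star)$ for $y(s)=2^{i^+(s)}z$, and that of $C_\tD(2^\alpha)$ is $\rho(\star)$ for $y(s)=2^{i(s)}z$. In both cases the root has the single child $(1,1)$, at which $y=2z$. Hence
\begin{equation}\label{eq:root2}
\rho(\star)=\frac1{1-2z\rho(1,1)}=1+\frac{2z}{\rho(1,1)^{-1}-2z}.
\end{equation}
Also, by Lemmas \ref{lem:eventree} and \ref{lem:fraction}(a), we have $\rho=1$ at the vertices $(\ell+1,\pm(1+2^\ell))$ for all $\ell\ge2$.

\begin{Thm}
The numbers of undirected circulants of order $2^\alpha$ are given by
\[\sum_{\alpha\ge0}C_\tU(2^\alpha)z^\alpha=1+2z\,\frac{1+B}{1-B}.\]
\end{Thm}
\begin{proof}
For $\ell\ge1$, let $Y_\ell=b_\ell z/2$ and $\rho_\ell=\rho(\ell+1,\varepsilon)$, where $\varepsilon=\pm1$ is fixed. By Lemma \ref{lem:eventree}, $y=2Y_\ell$ at $(\ell+1,\varepsilon)$ and at its child other than $(\ell+2,\varepsilon)$. So \eqref{eq:fraction} becomes $\rho_\ell^{-1}=1+Y_\ell-Y_{\ell+1}\rho_{\ell+1}$. Lemma \ref{lem:euler} gives $Y_1\rho_1=B/(1+B)$ for either sign $\varepsilon$. Therefore
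\[\rho(1,1)^{-1}-2z=1-\frac{2B}{1+B}=\frac{1-B}{1+B},\]
and the result follows from \eqref{eq:root2}.
\end{proof}

\begin{Thm}
Let $\sigma_2,\sigma_3,\dots$ be the power series defined by the continued fraction
\begin{equation}\label{eq:sigma}
\sigma_\ell=\frac1{1+b_{\ell-1}z-\frac12b_\ell z\,(1+\sigma_{\ell+1})},
\end{equation}
so that $\sigma_2=1+2z+28z^2+4232z^3+\cdots$. Then
\[\sum_{\alpha\ge0}C_\tD(2^\alpha)z^\alpha=1+\frac{2B}{1-B\sigma_2}.\]
\end{Thm}
\begin{proof}
Let $\ell\ge2$. By Lemma \ref{lem:eventree}, $y=b_{\ell-1}z$ at $(\ell,-1)$, and $y=b_\ell z$ at both of its children. So the series $\rho(\ell,-1)$ satisfy \eqref{eq:sigma}, and $\rho(\ell,-1)=\sigma_\ell$.

Next, $y=b_\ell z$ at $(\ell,1)$ and at its child $(\ell+1,1+2^\ell)$. Thus Lemma \ref{lem:euler} applies to the series $\rho_j=\rho(j+1,1)$ with $Y_j=b_{j+1}z/2$. Here $A=B/z$, so $Y_1\rho(2,1)=1-z/B$. Equation \eqref{eq:fraction} at $(1,1)$ now gives
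\[\rho(1,1)^{-1}-2z=1-(1-z/B)-z\sigma_2=\frac{z(1-B\sigma_2)}B,\]
and we conclude by \eqref{eq:root2}.
\end{proof}

Table \ref{tab:two} lists the first coefficients of the two series. The values of $C_\tU$ up to order $32$ and of $C_\tD$ up to order $16$ agree with \cite{OEIS}.

\begin{table}[hbtp]
\caption{Number of Circulants of Order $2^\alpha$}\label{tab:two}
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}\hline
$n$ & 2 & 4 & 8 & 16 & 32\\\hline
$C_\tU(n)$ & 2 & 4 & 12 & 84 & 8,364\\\hline
$C_\tD(n)$ & 2 & 6 & 46 & 4,262 & 134,235,198\\\hline
\end{tabular}
\end{center}
\end{table}

\end{document}
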